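# Sharp noise thresholds for the stochastic Landau–Lifshitz–Slonczewski equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The magnetisation of a nanowire carrying a fluctuating current obeys a Landau–Lifshitz equation with nonlinear gradient noise, so far solved only for small noise. We show that solvability is governed by one number Θ, the ratio of non-adiabatic noise intensity to damping. For finite-energy data the exact threshold is the stochastic parabolicity threshold Θ = 1. For slightly smoother data, parabolicity is not needed. Noise with $s$ derivatives admits unique local solutions when Θ < s, and this is sharp. In particular, smooth noise of any strength admits local solutions. For noise decaying at infinity, solutions remain global in a range beyond Θ = 1.

## 1. Introduction

We study maps $m(t,\cdot):\mathbb R\to\mathbb S^2$ satisfying

$$dm=-\big(m\times m_{xx}+\alpha\,m\times(m\times m_{xx})\big)dt+(-m_x+\gamma\,m\times m_x)\circ(v\,dt+dW).\tag{1.1}$$

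Here $\alpha>0$, $\gamma\in\mathbb R$, and $v(t,x)$ is the mean current. The noise is $W=\sum_j\sigma_j(x)W_j(t)$, with independent Brownian motions $W_j$ on a stochastic basis satisfying the usual conditions. Put

$$\kappa^2=\sum_j\sigma_j^2,\qquad \theta(x)=\frac{\gamma^2\kappa(x)^2}{\alpha},\qquad \Theta=\sup_x\theta(x).$$

### Previous results

The deterministic equation was studied by Melcher and Ptashnyk [10]. Goldys, Jiao and Le [5] proved global existence and uniqueness for (1.1) when $W$ is $H^2$-valued and small. Their condition involves two derivatives of $\sigma$ and implies $(1+2\gamma^2)\sup\kappa^2<\alpha$. It therefore forces $\Theta<1/2$, and it restricts the noise even when $\gamma=0$. To my knowledge this is still the best result. The later paper [6], on a fourth-order model, drops the nonlinear noise term and lists its treatment as open.

We shall see that $\Theta<1$ is the stochastic parabolicity condition on which the theory of gradient noise rests [9]. Its variants for higher moments [4] are at least as restrictive. For a linear model with constant coefficients, Brzeźniak and Veraar [1] used an explicit solution to show that the condition for $p$-th moments, $p>1$, is what we would write as $p\Theta<2$. I know of no corresponding theory beyond parabolicity for nonlinear equations with variable noise coefficients.

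### Setting

Write $\|\cdot\|$ for the $L^2(\mathbb R)$ norm, including an $\ell^2$ sum over $j$ where needed, and $D=-i\partial_x$. Fix a smooth even cutoff $\phi_0$, nonincreasing in $|\xi|$, equal to 1 on $[-1,1]$ and supported in $[-2,2]$. Let $P_{\le N}=\phi_0(D/N)$ and $P_{>N}=1-P_{\le N}$.

Let $\mathcal B^s$ be the space of bounded functions $h$ with

$$\sup_y\|P_{>N}h\|_{L^2(y,y+1)}\le CN^{-s}\qquad(N\ge1).$$

For $s\ge1$ it contains $H^s$, the Hölder space $C^s_b$, and the constants. If $s\ge2$ and $h\in\mathcal B^s$, then $h$ is Lipschitz, $h'\in\mathcal B^{s-1}$ and $|h|^2\in\mathcal B^s$. Our hypothesis, for $s\ge2$, is:

**(H$_s$)** The function $\sigma=(\sigma_j):\mathbb R\to\ell^2$ lies in $\mathcal B^s$ and has relatively compact range. The function $v$ is measurable, and $v(t)$ is bounded in $\mathcal B^{s-1}$.

On any finite time horizon, the assumptions of [5], without smallness, imply (H$_2$) and $\kappa(x)\to0$ at infinity.

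Initial data lie in $\mathcal M=\{m_0:\mathbb R\to\mathbb S^2:\ m_0'\in L^2\}$, with the complete metric $|m_0(0)-\tilde m_0(0)|+\|m_0'-\tilde m_0'\|$.

A *local solution* is an adapted $\mathbb S^2$-valued process on $[0,\tau]$, with $\tau$ a finite stopping time, that satisfies the Itô form of (1.1) in $L^2$ and

$$\sup_{t\le\tau}\|m_x\|^2+\int_0^\tau\|m_{xx}\|^2dt<\infty\quad\text{a.s.}\tag{1.2}$$

No moments are required. A *maximal solution* is a local solution up to each of a sequence of stopping times increasing to $\tau^*>0$, such that the quantity (1.2) diverges at $\tau^*$ when $\tau^*<\infty$. It is *global* if $\tau^*=\infty$, and *unique* if every local solution with the same datum is a restriction of it.

### Results

**Theorem A (finite-energy data).** *Assume* (H$_2$).

1. *If $\Theta<1$, every $m_0\in\mathcal M$ has a unique global solution, and $\mathbb E\sup_{t\le T}\|m_x\|^p<\infty$ for $0<p<2/\Theta$.*
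2. *If $\Theta>1$, there is a dense $G_\delta$ set of $m_0\in\mathcal M$ for which every local solution, on any stochastic basis, has $\tau=0$ a.s.*

**Theorem B (beyond parabolicity).** *Assume* (H$_s$) *and $\Theta<s$. If $m_0'\in H^{r_0}$ for some $r_0>0$, there is a unique maximal solution. Moreover,*

$$m_x\in C([0,\tau^*);H^r)\qquad\text{for every }r<\min\big(r_0,\ s-\max(\Theta,1)\big).$$

To show sharpness, consider the noise

$$W=\zeta(x)\sum_{k\ge1}k^{-s-1/2}\big(W_{2k}\cos kx+W_{2k-1}\sin kx\big),\qquad s\ge2,\tag{1.3}$$

where $\zeta$ is real and bounded with compactly supported Fourier transform. Its coefficients satisfy (H$_s$).

**Theorem C (sharpness).** *Let $W$ be given by (1.3), and let $v(t)$ be bounded in $\mathcal B^s$. Let $0\le r<s-1$, and suppose that $m_0'$ does not vanish a.e. on $\{\theta>s-r\}$. Then for every local solution, almost surely,*

$$\sup_{t'\le t}\|m_x(t')\|_{H^r}=\infty\qquad\text{for all }t\in(0,\tau].$$

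*For $r=0$ this says that $\tau=0$.*

Thus for constant $\zeta$ and $1<\Theta<s$, the noise costs exactly $\Theta$ derivatives. For constant $\zeta$ and $\Theta>s$, only constant data have solutions.

Taking $\zeta$ Schwartz and $2<s<\Theta$ gives, for every $\Theta>2$, a noise in the class of [5] for which even a smooth domain wall has no solution. So the threshold for local solvability with smooth data in that class is exactly 2.

**Theorem D (global solutions beyond parabolicity).** *There is $\Theta_*=\Theta_*(\alpha,\gamma)>1$ with the following property. If* (H$_2$) *holds, $\kappa(x)\to0$ as $|x|\to\infty$, and $\Theta<\Theta_*$, then the solution of Theorem B is global.*

I do not settle the endpoints $\Theta=1$ in Theorem A and $\Theta=s$ in Theorem B. Nor do I decide whether the solutions of Theorem B can blow up when $\Theta\ge\Theta_*$.

### The idea

In the linearised equation with constant noise, a Fourier mode of frequency $N$ has modulus $\exp(-\alpha N^2t-\gamma NW)$. Its $p$-th moment decays exactly when $p\theta<2$. It ever exceeds $A$ with probability $A^{-2/\theta}$. There are about $N^2$ attempts per unit time, so at exceptional times it is amplified by $N^\theta$.

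We use $p$-th powers of the norms of wave packets as Lyapunov functions. Small powers are classical in stochastic stability [8]. They are singular at zero, so we add a random floor modelled on Tao's frequency envelopes [12].

The resulting inequality is useful with either sign. When $p\theta>2$ the function is essentially a submartingale, and its boundedness still gives an estimate. This yields regularity for *every* local solution, and from it both uniqueness and non-existence.

## 2. Reduction to a scalar equation

We use the Hasimoto transform [7, 2]. For thermal noise it was considered in [11]. Put

$$a=\alpha-i,\qquad b=-1+i\gamma,\qquad Iu(x)=\int_{-\infty}^xu,\qquad \|u\|_{X_t}^2=\sup_{t'\le t}\|u\|^2+\int_0^t\|u\|_{H^1}^2,$$

where $X_t=C([0,t];L^2)\cap L^2(0,t;H^1)$.

Write $\mathbb R^3=\mathbb C\oplus\mathbb R\mathbf e$, so that $\mathbf e\times z=iz$ and $z\times z'=\operatorname{Im}(\bar zz')\mathbf e$. Let $\hat y$ be the matrix of $y\times\cdot$.

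Given $m_0$, solve $U_0'=\widehat{m_0\times m_0'}\,U_0$ in $SO(3)$ with $U_0(0)\mathbf e=m_0(0)$. Then $U_0\mathbf e=m_0$, the function $q_0=U_0^{-1}m_0'$ is complex-valued, and $U_0'=U_0\widehat{iq_0}$. Consider the following equation with datum $q_0$:

$$\begin{gathered}dq=d\Pi_x+iq\circ d\vartheta,\\ d\Pi=(aq_x+bvq)\,dt+b\sum_j\sigma_jq\circ dW_j,\qquad d\vartheta=I\big(\operatorname{Im}(\bar q\circ d\Pi)\big).\end{gathered}\tag{2.1}$$

**Proposition 2.1.** *Each solution $q$ of (2.1) with paths in $X_\tau$ determines a local solution $m$ of (1.1), and every local solution arises in this way. We have $m_x=Uq$ with $U(t,x)\in SO(3)$. For $r\ge0$, $m_x$ is bounded in $H^r$ on a time interval if and only if $q$ is.*

*Proof.* Write $du=u^0dt+\sum u^jdW_j$ and $u\circ dw=u\,dw+\frac12\sum u^jw^jdt$. With all spaces local in $x$, we use two classes of processes:

- $u$ is *regular* if $u^0\in L^2_tL^2$ and $(u^j)\in L^\infty_tL^2\cap L^2_tH^1$;
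- $u$ is *variational* if $u\in C_tL^2\cap L^2_tH^1$, $u^0\in L^2_tH^{-1}$ and $(u^j)\in L^2_tL^2$.

For a local solution, $m$ is regular and $m_x$ is variational; continuity in $L^2$ follows from the Itô formula of [9]. Mollification in $x$ justifies Itô's product rule for the products below, so $\circ$ is associative and obeys the Leibniz rule.

*A zero-curvature lemma.* Let $Q$ be variational and $\Omega$ regular, both $\mathfrak{so}(3)$-valued, with

$$dQ=d\Omega_x+[Q,\circ d\Omega].\tag{2.2}$$

Let $U$ solve $dU=U\circ d\Omega$ in $SO(3)$ for a.e. $x$, and suppose $U_x=UQ$ at time 0. We claim that $U_x=UQ$ at all times.

Let $Q^\varepsilon,\Omega^\varepsilon$ be mollifications in $x$, and solve $dU^\varepsilon=U^\varepsilon\circ d\Omega^\varepsilon$ with the same initial value. Then $Z^\varepsilon=(U^\varepsilon_x-U^\varepsilon Q^\varepsilon)(U^\varepsilon)^{-1}$ satisfies

$$dZ^\varepsilon=U^\varepsilon(\circ dR^\varepsilon)(U^\varepsilon)^{-1},\qquad dR^\varepsilon=[Q^\varepsilon,\circ d\Omega^\varepsilon]-[Q,\circ d\Omega]^\varepsilon .$$

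The drift of $R^\varepsilon$ tends to 0 in $L^1_tL^1$, and its diffusion coefficient tends to 0 in $L^2_tL^2$. Since $U^\varepsilon$ is orthogonal, the same holds for $Z^\varepsilon$. So $Z^\varepsilon\to0$ in $C_tL^1$ in probability. Likewise $d(U^\varepsilon U^{-1})=U^\varepsilon\circ d(\Omega^\varepsilon-\Omega)\,U^{-1}$ gives $U^\varepsilon\to U$ in $C_tL^2$. The claim follows.

*From $q$ to $m$.* For $Q=\widehat{iq}$ and $\Omega=\widehat{i\Pi-\vartheta\mathbf e}$, equation (2.1) gives (2.2). With $U(0)=U_0$, the map $m=U\mathbf e$ therefore satisfies

$$m_x=Uq,\qquad m_{xx}=U(q_x-|q|^2\mathbf e),\qquad dm=U\circ d\Pi .$$

The last identity is (1.1).

*From $m$ to $q$.* Put $\mathbf j=m\times m_x$, $d\vartheta=I(\mathbf j\cdot\circ dm)$ and $d\mathbf k=m\times\circ dm-m\circ d\vartheta$. The Leibniz rule and $|m|=1$ give $d\mathbf j=d\mathbf k_x-\mathbf j\times\circ d\mathbf k$. This is (2.2) for $(-\hat{\mathbf j},-\hat{\mathbf k})$.

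The lemma, applied to $U^{-1}$, gives $U$ with $U(0)=U_0$, $U_x=\hat{\mathbf j}U$ and $dU=\circ d\hat{\mathbf k}\,U$. Then $d(U^{-1}m)=0$, so $U\mathbf e=m$. With $q=U^{-1}m_x$ we get $U_x=U\widehat{iq}$ and $dU=U\circ d(\widehat{i\Pi-\vartheta\mathbf e})$. The compatibility of these two equations is (2.1).

The last assertion follows by induction on $\lceil r\rceil$ from $U_x=U\widehat{iq}$ and the product estimate $\|U^{\pm1}u\|_{H^r}\lesssim(1+\|U_x\|_{H^{(r-1)_+}})\|u\|_{H^r}$. ∎

### The Itô form

Put $\tilde a=a+\frac12b^2\kappa^2$, $\tilde v=bv-\frac14b^2(\kappa^2)'$ and $h_j=I(\sigma_j|q|^2)$. Then (2.1) reads

$$dq=\big((\tilde aq)_{xx}+(\tilde vq)_x+\partial_xf_1+f_2\big)dt+\sum_j\big(b(\sigma_jq)_x+g_j\big)dW_j,\tag{E}$$

where $g_j=i\gamma qh_j$, $f_1=b\sum_j\sigma_jg_j$, and

$$f_2=iq\,I\Big(\operatorname{Im}(a\bar qq_x)+\gamma v|q|^2+\gamma\sum_j\operatorname{Re}\big(b\sigma_j\bar q(\sigma_jq)_x\big)\Big)-\frac{\gamma^2}2q\sum_jh_j^2-\frac{i\gamma b}2\kappa^2|q|^2q .$$

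Each nonlinear term is multilinear in arguments $u_i$, each of which is $q$ or $\bar q$ times $1$, $\sigma$ or $v$. There are two types.

- **Type I:** $u_1I(u_2u_3)$ and $u_1I(u_2u_3)I(u_4u_5)$. The $L^2$ norm is at most $\prod\|u_i\|$.
- **Type II:** $u_1u_2u_3$ and $u_1I(u_2\partial_xu_3)$. For every ordering $(i,k,l)$ of $(1,2,3)$, the $L^2$ norm is at most $C\|u_i\|(\|u_k\|\|u_l\|_{H^1}+\|u_k\|_{H^1}\|u_l\|)$. For $i=3$, integrate by parts.

Type II terms occur only in $f_2$. The function $v$ occurs only in one term, of type I, in $f_2$. Hence, on bounded subsets of $L^2$,

$$\begin{aligned}\|g(q)-g(q')\|+\|f_1(q)-f_1(q')\|&\lesssim\|q-q'\|,\\ \|f_2(q)-f_2(q')\|&\lesssim(1+\|q\|_{H^1}+\|q'\|_{H^1})\|q-q'\|.\end{aligned}\tag{2.3}$$

In Itô's formula for $|q|^2$, the nonlinear terms sum pointwise to $-\gamma^2\kappa^2|q|^4$. So for bounded Lipschitz $\phi$,

$$\begin{aligned}d\!\int\!\phi|q|^2={}&\Big(2\operatorname{Re}\langle(\tilde aq)_{xx}+(\tilde vq)_x,\phi q\rangle+|b|^2\!\!\int\!\phi|(\sigma q)_x|^2-\alpha\!\int\!\phi\theta|q|^4\Big)dt\\&+2\sum_j\operatorname{Re}\langle b(\sigma_jq)_x,\phi q\rangle\,dW_j.\end{aligned}\tag{2.4}$$

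Since $|b|^2-\operatorname{Re}b^2=2\gamma^2$, the case $\phi=1$ gives

$$d\|q\|^2=\Big(-2\alpha\!\int(1-\theta)|q_x|^2-\alpha\!\int\theta|q|^4+O(\|q\|\|q\|_{H^1})\Big)dt+\sum_j\mathcal P_jdW_j,\tag{2.5}$$

with $|\mathcal P|_{\ell^2}\le2\sqrt{\alpha\Theta}\,\|q\|\|q_x\|+C\|q\|^2$.

Let (E$_n$) be (E) with the additional drift $\alpha\Theta P_{>n}q_{xx}$, and let (E$_\infty$) be (E).

**Lemma 2.2.** *If $n<\infty$, or if $\Theta<1$, then* (E$_n$) *has a unique maximal solution for each $q_0\in L^2$. Its $X_t$ norm diverges at its lifetime if that is finite.*

*Proof.* By the computation in (2.5), the linear part is coercive on $H^1\subset L^2\subset H^{-1}$. For prescribed $f_1,f_2,g$, the linear equation is therefore uniquely solvable [9]. Itô's formula and the Burkholder–Davis–Gundy inequality give, for $T\le1$,

$$\mathbb E\|q\|_{X_T}^2\lesssim\mathbb E\Big(\|q_0\|^2+\int_0^T(\|f_1\|^2+\|g\|^2)+\Big(\int_0^T\|f_2\|\Big)^2\Big).$$

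Multiply the nonlinear terms by $\phi_0(\|q\|_{X_t}/R)$. By (2.3), the resulting fixed-point map has Lipschitz constant $C_RT^{1/2}$ in $L^2(\mathbb P;X_T)$. Solve on successive short intervals and let $R\to\infty$. ∎

## 3. Proof of Theorem A

**Part 1.** Let $2\le p<2/\Theta$ and $V=(1+\|q\|^2)^{p/2}$. By (2.5), for each $\varepsilon>0$ the drift of $V$ is at most

$$p\alpha(p\Theta/2-1+\varepsilon)(1+\|q\|^2)^{p/2-1}\|q_x\|^2+C_\varepsilon V.$$

For small $\varepsilon$, the process $e^{-C_\varepsilon t}V$ is thus a local supermartingale. Up to the minimum of $T$ and the lifetime, we obtain $\mathbb E\int\|q_x\|^2\le C$ and $\mathbb P(\sup\|q\|>A)\le CA^{-p}$. Lemma 2.2 gives a global solution. The moment bounds follow because $p<2/\Theta$ is arbitrary.

**Part 2.** Choose $x_0$ with $\theta_0=\theta(x_0)>1$. Then choose $\varepsilon>0$ and $p$ with $2(1+\varepsilon)/\theta_0<p<2$. Take $\varphi$ with $\|\varphi\|=1$ and $\hat\varphi\in C_c^\infty(0,1)$. For $N_k=2^{k^2}$, the functions

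$$\varphi_k(x)=N_k^{1/4}\varphi\big(N_k^{1/2}(x-x_0)\big)e^{iN_kx}$$

are orthonormal. Put $c_k=|\langle q_0,\varphi_k\rangle|$, and let $\mathcal G$ be the set of $m_0$ with $\sum c_k^p=\infty$.

Each $c_k$ is continuous on $\mathcal M$, so $\mathcal G$ is a $G_\delta$. The $q_0$ with $\sum c_k^p<\infty$ form a proper linear subspace of $L^2$, whose complement is dense. The map $(U_0(0),q_0)\mapsto m_0$ is continuous and onto. So $\mathcal G$ is dense.

Let $m_0\in\mathcal G$, and stop a given solution when $t+\|q\|_{X_t}^2$ reaches $\|q_0\|^2+1$. This does not change the event $\{\tau>0\}$. Since $\tilde a$ and $\sigma$ are Lipschitz, $z_k=\langle q,\varphi_k\rangle$ satisfies

$$dz_k=(-\tilde a(x_0)N_k^2z_k+F)\,dt+\sum_j(ibN_k\sigma_j(x_0)z_k+G_j)\,dW_j,$$

with $|F|\lesssim N_k^{3/2}+\|q\|_{H^1}$ and $|G|\lesssim N_k^{1/2}$.

The homogeneous equation has the solution $\mathcal Z_k=\exp(-aN_k^2t+ibN_kW(t,x_0))$. By Gronwall's lemma,

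$$\mathbb E\sup_{t\le\tau\wedge kN_k^{-2}}|z_k-z_k(0)\mathcal Z_k|^2\le Ce^{Ck}/N_k .$$

This is summable, so these suprema tend to 0 a.s.

Now $|\mathcal Z_k|=\exp(-\alpha N_k^2t+N_kB_t)$, where $B=-\gamma W(\cdot,x_0)$ is a Brownian motion of variance $\alpha\theta_0t$. Keep only large $k$ with $c_k\ge k^{-2/p}$. The sum of $c_k^p$ over these still diverges, and $c_k\to0$. Put

$$l_k=(1+\varepsilon)\log(1/c_k),\qquad t_k=\frac{l_k}{\alpha N_k^2},\qquad t_k'=\frac{k+1}{N_{k+1}^2}.$$

Then $t_k'<t_k<kN_k^{-2}$. So the events $\{N_k(B_{t_k}-B_{t_k'})\ge2l_k\}$ are independent. Their probabilities are

$$\exp\big(-(2/\theta_0+o(1))l_k\big)\ge c_k^p,$$

so infinitely many occur a.s. Also $N_kB_{t_k'}\to0$ a.s. Along these $k$,

$$c_k|\mathcal Z_k(t_k)|\ge(1-o(1))\,c_k^{-\varepsilon}\to\infty .$$

On $\{\tau>0\}$ this contradicts $|z_k|\le\|q\|$. ∎

## 4. Wave packets

From now on $M,N$ range over $1,2,4,\dots$. Put $\Delta_1=P_{\le1}$ and, for $N\ge2$, $\Delta_N=\Psi(D/N)$ with $\Psi(\xi)=\phi_0(\xi)-\phi_0(2\xi)$.

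For $0<\delta\le1/8$, a *δ-cell* consists of a point $x_0$, a frequency $\xi_0$ with $1/2\le|\xi_0|\le2$, and two cutoffs:

- a Lipschitz function $0\le\chi\le1$, on whose support $|\sigma-\sigma(x_0)|\le\delta$;
- a smooth function $0\le\psi\le\Psi$, supported in $[\xi_0-\delta,\xi_0+\delta]$.

Set $T_N=\chi\,\psi(D/N)$, so that $\|T_Nu\|\le\|\Delta_Nu\|$. Since $\sigma$ is Lipschitz with relatively compact range, for each $\delta$ there are finitely many δ-cells whose operators sum to $\Delta_N$ for all $N\ge2$.

In Sections 4–7, constants may depend on the coefficients, the exponents and a bound $R$. They never depend on $N$ or $n$. The constant $C_T$ may also depend on the cell, while a constant multiplying $\delta$ does not. Write

$$K=1+\|u\|_{H^1}^2,\qquad \omega_N=\|P_{>N/256}u\|,\qquad \|S\|_{\rm op}^2=\sup_{\|y\|\le1}\sum_j|\langle S_j,y\rangle|^2 .$$

**Definition 4.1.** Let $\rho\ge2$. An adapted $\mathbb C^d$-valued process $u$ with paths in $X_\tau$ is *ρ-admissible* if the following three conditions hold.

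1. We have
$$\sup_{t\le\tau}\|u\|\le R,\qquad\int_0^\tau K\,dt\le R.\tag{4.1}$$
2. $\Delta_1u$ is an Itô process whose coefficients are $O(K^{1/2})$ in $L^2$.
3. For every cell, every $N\ge2$ and every component $z$ of $T_Nu$, with $\xi=N\xi_0$,
$$dz=\big(-(\tilde a(x_0)+\lambda)\xi^2z+F\big)dt+\sum_j\big(ib\xi\sigma_j(x_0)z+G_j+S_j\big)dW_j.\tag{4.2}$$

Here $\lambda\in[0,\alpha\Theta]$ is a number, which may depend on the cell, $N$ and the component. The errors must satisfy

$$\begin{aligned}\|F\|&\le C\delta N^2\|z\|+C_T\big((N+K^{1/2})\omega_N+N^{2-\rho}K^{1/2}\big),\\ \|G\|+\|S\|_{\rm op}&\le C\delta N\|z\|+C_T\big(\omega_N+N^{1-\rho}K^{1/2}\big),\\ \|S\|&\le C_TN^{3/2-\rho}K^{1/2}.\end{aligned}$$

The term $S$ is zero except in Section 7.

**Lemma 4.2.** *Assume* (H$_s$).

1. *A solution $u$ of* (E$_n$), *$n\le\infty$, that satisfies (4.1) is $s$-admissible with $S=0$.*
2. *Let $q,q'$ solve* (E$_n$), (E$_{n'}$) *with $2\le n\le n'\le\infty$, and let $\eta>0$. If $u=(q,q',(q-q')/\eta)$ satisfies (4.1), the same conclusion holds at frequencies $N\le n/2$, uniformly in $\eta$ and $n'$.*

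*Proof.* Condition 2 follows from the multilinear bounds. For condition 3, split $u=u_{\rm lo}+u_{\rm hi}$ with $u_{\rm lo}=P_{\le N/256}u$. We use

$$\sum_{k\in\mathbb Z}\|u\|_{L^\infty(k,k+1)}^2\lesssim\|u\|\|u\|_{H^1}.\tag{4.3}$$

For $h\in\mathcal B^s$, only $P_{>N/256}h$ contributes to $P_{>N/32}(hu_{\rm lo})$. Hence

$$\|P_{>N/32}(hu_{\rm lo})\|\lesssim N^{-s}\min\big(N^{1/2}\|u\|,\|u\|_{H^1}\big),\qquad \|hu_{\rm hi}\|\lesssim\omega_N.\tag{4.4}$$

With $s-1$ in place of $s$, this gives $\|T_N(\tilde vu)_x\|\lesssim N\omega_N+N^{2-s}K^{1/2}$.

*Nonlinear terms.* If every argument $u_i$ is replaced by $P_{\le N/32}u_i$, the term has frequencies below $N/2$ and $T_N$ annihilates it. So we may assume that one argument is $P_{>N/32}u_i$, which we measure in $L^2$. By (4.4) its norm is $O(\omega_N+N^{1/2-s})$, or $O(\omega_N+N^{3/2-s})$ if it contains $v$. Therefore

$$\|T_Ng\|\lesssim\omega_N+N^{1/2-s},\qquad\|T_N(\partial_xf_1+f_2)\|\lesssim(N+K^{1/2})(\omega_N+N^{1/2-s}).\tag{4.5}$$

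*Principal terms.* Up to a constant and a factor $N$ or $N^2$, these have the form $T_N\mathfrak m(D/N)(hu)$. The pair $(h,\mathfrak m)$ is one of

$$(\sigma,\ i\xi),\qquad(\tilde a,\ -\xi^2),\qquad\big(1,\ -\xi^2(1-\phi_0(N\xi/n))\big).$$

These symbols are smooth on $1/4\le|\xi|\le4$, uniformly in $N$ and $n$. By (4.4), $u_{\rm lo}$ contributes $O(N^{-s}\|u\|_{H^1})$.

On the support of $\psi$, write $\mathfrak m=\mathfrak m(\xi_0)+\mathfrak m_1$ with $\mathfrak m_1\in C_c^\infty$ and $|\mathfrak m_1|\le C\delta$. The commutator of a Lipschitz function with a $C_c^\infty$ function of $D/N$ has norm $O(1/N)$, by its kernel. Since $T_Nu_{\rm hi}=z$,

$$T_N\mathfrak m(D/N)(hu_{\rm hi})=h\,\big(\mathfrak m(\xi_0)+\mathfrak m_1(D/N)\big)z+O(C_T\omega_N/N).$$

The main term differs from $h(x_0)\mathfrak m(\xi_0)z$ by at most $C\delta\|z\|$. This proves part 1.

For part 2, the nonlinear terms in the equation of $(q-q')/\eta$ are sums of terms of the same two types in the components of $u$. The regularising terms vanish at frequencies $N\le n/2$. ∎

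## 5. The Lyapunov inequality

Let $u$ be ρ-admissible. Fix an integer $\ell\ge4\rho^2$, a frequency $N\ge2$, and $z$ as in (4.2). Put

$$L=N^\ell,\qquad e_M=\|\Delta_Mu\|,\qquad \nu_M=\min(1,M/N)^\ell.$$

Define the floor $y$, the regularised square norm $Y$, and an error density $\mathcal H$ by

$$y=N^{-2\rho}+\frac1N\sum_{M\le L}\nu_M^2e_M^2,\qquad Y=\|z\|^2+y,\qquad \mathcal H=\frac1N\sum_{M\le L}\max(M,N)^2\nu_M^2e_M^2 .$$

For $0<p\le2$, let

$$\Gamma(p)=\alpha(p\theta(x_0)-2)-2\lambda,\qquad\mathcal E_N=N^{2-p\rho}+\mathbb E\int_0^\tau Y^{p/2-1}\mathcal H\,dt.$$

**Proposition 5.1.** *Given $\varepsilon>0$, let $\delta$ be small enough.*

1. *If $\Gamma(p)\le-\varepsilon$ and $S=0$, then for every stopping time $\tau'\le\tau$,*
$$\mathbb EY(\tau')^{p/2}+\mathbb E\int_0^\tau N^2Y^{p/2}dt\le C_T\big(\mathbb EY(0)^{p/2}+\mathcal E_N\big).$$
2. *If $\Gamma(p)\ge\varepsilon$, then*
$$\mathbb E\int_0^\tau\big(N^2Y^{p/2}+N^{2-p}\|S\|^p\big)dt\le C_T\big(\mathbb EY(\tau)^{p/2}+\mathcal E_N\big).$$

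*Proof.* Put $\mathcal W=\mathcal H+KY+N^{2-2\rho}K$, and note that $N^2y\le\mathcal W$. For $M\le L$ let $\tilde\omega_M^2=\sum_{M/256\le M'\le L}e_{M'}^2$. Then

$$\omega_M\lesssim\tilde\omega_M+K^{1/2}/L,\qquad \nu_M^2\tilde\omega_M^2\lesssim Ny.\tag{5.1}$$

*The floor.* Sum (4.2) over one fixed finite family of cells, and use $e_M(M+K^{1/2})\lesssim K^{1/2}$. Both the drift of $e_M^2$ and the squared norm of the diffusion coefficient of $\Delta_Mu$ are then bounded by a constant times

$$M^2e_M^2+(1+M^{-2}K)\tilde\omega_M^2+(M^{3-2\rho}+L^{-1})K .$$

Multiply by $\nu_M^2/N$ and sum over $M\le L$. The result is at most a constant times

$$\mathcal H+y\log L+Ky+N^{2-2\rho}K\lesssim\mathcal W.$$

So $y$ has drift $O(\mathcal W)$. By Cauchy–Schwarz, its quadratic variation has density $O(y\mathcal W)$.

*The packet.* Write $\mathrm{Err}$ for any quantity bounded in modulus by $C\delta N^2Y+C_T\mathcal W$. Definition 4.1, (5.1) and Young's inequality give

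$$\|z\|\|F\|+N\|z\|(\|G\|+\|S\|_{\rm op})+\|G\|^2+\|S\|_{\rm op}^2=\mathrm{Err}.$$

Write $\theta_0=\theta(x_0)$. By (4.2), the drift of $Y$ is

$$(2\alpha(\theta_0-1)-2\lambda)\xi^2\|z\|^2+\|G+S\|^2+\mathrm{Err}.$$

The main part of its $j$-th diffusion coefficient is $-2\gamma\xi\sigma_j(x_0)\|z\|^2$. So its quadratic variation has density $4\alpha\theta_0\xi^2\|z\|^4+Y\,\mathrm{Err}$.

Since $N^2y\le\mathcal W$, we may replace $\|z\|^2$ by $Y$ in both formulas. By Itô's formula, the drift of $Y^{p/2}$ is

$$\frac p2\,Y^{p/2-1}\Big(\Gamma(p)\xi^2Y+\|G+S\|^2+\mathrm{Err}\Big).\tag{5.2}$$

For small $\delta$, the term $\Gamma(p)\xi^2Y$ absorbs $C\delta N^2Y$. Moreover,

$$Y^{p/2-1}\mathcal W\le KY^{p/2}+N^{2-p\rho}K+Y^{p/2-1}\mathcal H .$$

Remove the first term on the right with the integrating factor $\exp(\mp C_T\int_0^tK)$. By (4.1), this factor is bounded above and below, and the stochastic integral is a martingale. Taking expectations proves part 1.

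For part 2, use also $\|G+S\|^2\ge\frac12\|S\|^2-\|G\|^2$ and the weighted mean inequality

$$N^{2-p}\|S\|^p\le N^2Y^{p/2}+Y^{p/2-1}\|S\|^2.\qquad∎$$

The error $\mathcal E_N$ gains a power of $N$. To state this, define

$$\mathcal D_N(p)=\mathbb E\int_0^\tau N^2e_N^p\,dt,\qquad\mu=\frac1{8\rho}.$$

**Lemma 5.2.** *Let $1/\rho\le p\le p_0\le2$ with $p_0-p\le1/(4\rho^2)$, and let $0\le\beta\le2\rho$. If $\mathcal D_M(p_0)\lesssim M^{-\beta}$ for all $M$, then*

$$\mathcal E_N\lesssim N^{2-p\rho}+N^{-\beta-\mu}.$$

*Proof.* The numbers $x_M=N^{-1/2}\nu_Me_M$, $M\le L$, satisfy $x_M^2\le Y$. Also $Y\ge N^{-2\rho}$. Thus $Y^{p/2-1}x_M^2\le N^{\rho(p_0-p)}x_M^{p_0}$, and

$$\mathbb E\int_0^\tau Y^{p/2-1}\mathcal H\le N^{\rho(p_0-p)-p_0/2}\sum_{M\le L}\max(1,N/M)^2\nu_M^{p_0}\mathcal D_M(p_0).$$

The prefactor is at most $N^{-2\mu}$. Each of the $O(\log N)$ summands is $O(N^{-\beta})$, because $\ell p_0\ge2+\beta$. ∎

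Write $[u]_r^p=\sum_NN^{rp}\|\Delta_Nu\|^p$. For $p\le2$ and $r<r'$ we have $\|u\|_{H^r}\lesssim[u]_r\lesssim\|u\|_{H^{r'}}$.

**Proposition 5.3.** *Let $u$ be $s$-admissible with $S=0$. Let $0\le r<s-1$ and $2/(s-r)<p\le2$.*

1. *If $\|u\|_{H^r}\le R$ on $[0,\tau]$, then $\mathcal D_N(p)\lesssim N^{-rp}$, whatever the value of $\Theta$.*
2. *If $p\Theta<2$ and $[u(0)]_r\le R$, then $\mathcal D_N(p)\lesssim N^{-rp}$ and $\mathbb P(\sup_{t\le\tau}[u]_r>A)\lesssim A^{-p}$.*

*Proof.* For $p'<p$ we have $p'\Gamma(p)-p\Gamma(p')=2(\alpha+\lambda)(p-p')$. Hence

$$\max(|\Gamma(p)|,|\Gamma(p')|)\ge\alpha(p-p')/2.$$

So, for small $\delta$, Proposition 5.1 applies to every packet with at least one of the exponents $p,p'$.

*Step 1: lowering the exponent.* By (4.1), $\mathcal D_N(2)\lesssim1$. Suppose $\mathcal D_N(p_0)\lesssim1$, and take $2/s<p'<p<p_0$ with $p_0-p'\le1/(4s^2)$. Lemma 5.2 gives $\mathcal E_N\lesssim1$ for both exponents.

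Since $Y$ is bounded, Proposition 5.1 gives $\mathbb E\int N^2Y^{p/2}\lesssim1$ for every packet. Summing over a finite family of cells gives $\mathcal D_N(p)\lesssim1$. Finitely many repetitions reach any $p>2/s$.

*Step 2: proof of part 1.* Since $N^r\nu_M\le M^r$, we have $Y\lesssim N^{-2r}$. Choose $p'\in(2/(s-r),p)$ close to $p$, and suppose $\mathcal D_N(p)\lesssim N^{-\beta}$ with $0\le\beta\le rp$. If $\tilde p\in\{p,p'\}$ is the exponent available for a given packet, then

$$\mathbb E\int_0^\tau N^2Y^{p/2}\lesssim N^{-r(p-\tilde p)}\big(N^{-r\tilde p}+N^{2-s\tilde p}+N^{-\beta-\mu}\big)\lesssim N^{-rp}+N^{-\beta-\mu}.$$

So $\beta$ improves to $\min(rp,\beta+\mu)$. Starting from Step 1, we reach $\beta=rp$ in finitely many steps.

*Step 3: proof of part 2.* Now $\Gamma(p)\le-\alpha(2-p\Theta)$ for all packets. Also

$$N^{rp}y^{p/2}\le N^{-(s-r)p}+N^{-p/2}[u]_r^p,$$

so $\sum_NN^{rp}Y(0)^{p/2}\lesssim1$. The same iteration, using only Proposition 5.1(1), gives $\mathcal D_N(p)\lesssim N^{-rp}$.

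Lemma 5.2 then gives $\sum_NN^{rp}\mathcal E_N\lesssim1$. Hence $\mathbb E[u(\tau')]_r^p\lesssim1$ for all stopping times $\tau'\le\tau$. Apply this at the first time a finite partial sum of $[u]_r^p$ reaches $A^p$, and let the number of terms increase. ∎

**Remark 5.4.** Proposition 5.1 at frequency $N$ uses (4.2) only at frequencies up to $N^\ell$. So Proposition 5.3(2) remains true, uniformly in $N_1$, if (4.2) is known only up to frequency $N_1^\ell$, provided that

$$\mathcal D_N(p)\lesssim N^{-rp}\quad(N>N_1),\qquad\sup_{t\le\tau}\sum_{N>N_1}N^{rp}e_N^p\lesssim1 .$$

Indeed, for $N>N_1$ these hypotheses imply every intermediate bound on $\mathcal D_N$ used in the proof.

## 6. Proof of Theorem B

Put $\bar\Theta=\max(\Theta,1)$, and fix

$$0<r<r_1<\min(r_0,s-\bar\Theta),\qquad \frac2{s-r_1}<p<\frac2{\bar\Theta}.$$

For $n<\infty$, let $q^n$ be the maximal solution of (E$_n$) with datum $q_0$. Let $q^\infty$ denote any local solution of (E) with that datum.

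For $R\ge1+\|q_0\|^2$, let $\tau_R^n$ be the first time that $t+\|q^n\|_{X_t}^2=R$. For $n=\infty$, cap it by the terminal time of $q^\infty$.

**Lemma 6.1.** *With $\tau=\tau_R^n\wedge\tau_R^{n'}$, we have $\|q^n-q^{n'}\|_{X_\tau}\to0$ in probability as $n\to\infty$, uniformly in $n\le n'\le\infty$.*

*Proof.* By Proposition 5.3(2), we may shorten $\tau$, on an event of arbitrarily small probability, so that $[q^n]_{r_1}$ and $[q^{n'}]_{r_1}$ are bounded by a constant. Put

$$w=q^n-q^{n'},\qquad N_1=(n/2)^{1/\ell},\qquad\eta_0=N_1^{\,r-r_1}.$$

*Claim.* There are $A>1$ and $t_0>0$ such that the following holds for large $n$. If $\eta\ge\eta_0$ and $\varsigma\le\tau$ is a stopping time with $[w(\varsigma)]_r\le\eta$, then

$$\mathbb P\Big(\sup_{\varsigma\le t\le(\varsigma+t_0)\wedge\tau}[w]_r>A\eta\ \Big|\ \mathcal F_\varsigma\Big)\le\frac12.$$

Our estimates are unaffected by shifting time and conditioning on an event of $\mathcal F_\varsigma$. So assume $\varsigma=0$. Let $\tau'$ be the minimum of $\tau$ and the first time that $\|w/\eta\|_{X_t}^2=\|w(0)/\eta\|^2+1$. Consider $u=(q^n,q^{n'},w/\eta)$ on $[0,\tau']$.

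Apply Proposition 5.3(2), with index $r_1$, to $q^n$ and $q^{n'}$. Since $\eta^{-1}\le N_1^{r_1-r}$, the high-frequency hypotheses of Remark 5.4 hold for $u$. Lemma 4.2(2) and that remark give, for large $A$,

$$\mathcal D_N(2)\lesssim\mathcal D_N(p)\lesssim N^{-rp},\qquad\mathbb P\Big(\sup_{t\le\tau'}[u]_r>A\Big)\le\frac14.$$

The first bound gives $\mathbb E\int_0^{t_0\wedge\tau'}K\lesssim N_0^2t_0+N_0^{-rp}$ for every $N_0$. So this expectation tends to 0 with $t_0$, uniformly in $n$, $n'$ and $\eta$.

By (2.3), the process $\|w/\eta\|^2$ has quadratic variation density $O(K)$ and drift

$$O\big(K+\eta^{-2}\|\mathbf 1_{|D|\ge n}\,\partial_x(q^n,q^{n'})\|^2\big).$$

The expected time integral of the last term is $O(\eta_0^{-2}n^{-r_1p})$. This tends to 0 because $\ell p>2$. Doob's inequality now gives $\mathbb P(\tau'<\tau\wedge t_0)\le1/4$ for small $t_0$ and large $n$. The claim follows.

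Let $\varsigma_k=\tau\wedge\inf\{t:[w]_r>A^k\eta_0\}$. By Fatou's lemma, $[w(\varsigma_k)]_r\le A^k\eta_0$. The claim and induction give

$$\mathbb E\big[e^{-\varsigma_k};\,\varsigma_k<\tau\big]\le\Big(\frac{1+e^{-t_0}}2\Big)^k.$$

Since $\tau\le R$ and $\eta_0\to0$, it follows that $\sup_{t\le\tau}\|w\|\to0$ in probability. Finally, $\mathbb E\int_0^\tau\|P_{>N_0}w\|_{H^1}^2\lesssim N_0^{-r_1p}$ uniformly in $n,n'$. This gives convergence in $X_\tau$. ∎

We pass to the limit by a Cauchy argument of the kind used in [3]. Choose a subsequence, again written $q^n$, such that almost surely, for every integer $R$,

$$\sum_n\|q^{n+1}-q^n\|_{X_{\tau_R^n\wedge\tau_R^{n+1}}}<\infty.$$

Given $R$, take a random $n_0$ beyond which the tail of the series for $9R$ is less than 1. Induction upwards and downwards in $n$ proves:

> (∗) If $t\le\tau_R^n$ for one $n\ge n_0$, then $t<\tau_{9R}^n$ for all $n\ge n_0$, and $(q^n)$ is Cauchy in $X_t$.

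Define the stopping time $\tau^*=\sup_R\liminf_n\tau_R^n$. By (∗), $\tau^*\ge\tau_R^{n_0}>0$, and $q^n\to q$ in $X_t$ for every $t<\tau^*$. By (2.3), $q$ solves (E).

Suppose that $t+\|q\|_{X_t}^2<R$ for all $t<\tau^*$. Then (∗) gives $\tau^*\le\tau_{9R}^n<\tau_{10R}^n$ for large $n$. But (∗) with $10R$ gives $\tau_{10R}^n\le\tau^*$, a contradiction. So $q$ is maximal.

Lemma 6.1 with $n'=\infty$ shows that every local solution agrees with $q$ before $\tau^*$. By maximality it is a restriction of $q$.

By Proposition 5.3(2), $q$ is locally bounded in $H^{r_1}$. By Proposition 2.1, so is $m_x$. Continuity in $L^2$ and interpolation give $m_x\in C([0,\tau^*);H^r)$. ∎

## 7. Proof of Theorem C

Suppose the conclusion fails. Stop $q$ when $\|q\|_{H^r}$ or $t+\|q\|_{X_t}^2$ first exceeds a large $R$. We then have a solution satisfying (4.1) and $\|q\|_{H^r}\le R$, with $\mathbb P(\tau>0)>0$.

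Choose $x_0$ in the essential support of $q_0$ with $\theta(x_0)>s-r$. Put $\rho=s+1/2$, and choose

$$\frac2{\theta(x_0)}<p<\frac2{s-r}<p_0\le2,\qquad p\ge\frac1\rho,\qquad p_0-p\le\frac1{4\rho^2}.$$

We first show that $q$ is ρ-admissible, with $\lambda=0$ and

$$S_j=b\,T_N\partial_x(\sigma_jq_{\rm lo}).$$

In the proof of Lemma 4.2, the bounds (4.5) already suffice for $\rho=s+1/2$. So do the bounds on the linear drift terms, because now $\tilde a$ is band-limited and $\tilde v\in\mathcal B^s$. The only remaining term is $S$, and (4.4) gives $\|S\|\lesssim N^{1-s}K^{1/2}$, as required.

For its operator norm, put $\tilde q=\zeta q_{\rm lo}$. For large $N$, only the modes $k\asymp N$ of (1.3) contribute. Let $\|\varphi\|\le1$ and $\tilde\varphi=\partial_xT_N^*\varphi$, so that $\|\tilde\varphi\|\lesssim N$. Parseval's identity for the periodisation of $\tilde q\,\overline{\tilde\varphi}$, together with (4.3), gives

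$$\sum_j|\langle S_j,\varphi\rangle|^2\lesssim N^{-2s-1}\sum_{k\in\mathbb Z}\Big|\int e^{ikx}\tilde q\,\overline{\tilde\varphi}\,dx\Big|^2\lesssim N^{1-2s}K=N^{2-2\rho}K.$$

This proves admissibility.

Now take a small cell at $x_0$, with $\chi=1$ near $x_0$ and $\psi\ne0$. Then $\Gamma(p)>0$ and $Y\lesssim N^{-2r}$. Since $q$ is also $s$-admissible with $S=0$, Proposition 5.3(1) gives $\mathcal D_M(p_0)\lesssim M^{-rp_0}$. By Lemma 5.2 and Proposition 5.1(2),

$$\mathbb E\int_0^\tau N^{2-p}\|S\|^pdt\lesssim N^{-rp}+N^{2-p\rho}.$$

Multiplying by $N^{sp-2}$ gives

$$\mathbb E\int_0^\tau\big(N^{s-1}\|S\|\big)^pdt\lesssim N^{(s-r)p-2}+N^{-p/2}\longrightarrow0.\tag{7.1}$$

On the other hand, with $\mathfrak m(\xi)=\xi\psi(\xi)$,

$$\|S\|^2=\frac{|b|^2N^2}2\sum_{k\ne0}|k|^{-2s-1}\Big\|\chi\,\mathfrak m\Big(\frac{D+k}N\Big)\tilde q\Big\|^2 .$$

For fixed $q\in L^2$, the last norm equals $|\mathfrak m(k/N)|\,\|\chi\zeta q\|+o(1)$ as $N\to\infty$, uniformly in $k$. Taking Riemann sums,

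$$N^{2s-2}\|S\|^2\longrightarrow\frac{|b|^2}2\,\|\chi\zeta q\|^2\int|\xi|^{1-2s}\psi(\xi)^2d\xi .$$

By Fatou's lemma and (7.1), $\mathbb E\int_0^\tau\|\chi\zeta q\|^pdt=0$. Since $q$ is continuous in $L^2$ and $\mathbb P(\tau>0)>0$, we get $\chi\zeta q_0=0$. This contradicts the choice of $x_0$, where $\zeta(x_0)\ne0$. ∎

## 8. Proof of Theorem D

For $\Theta>1$, the gradient term in (2.5) has the wrong sign, but the quartic term keeps the good sign. We construct a functional $V\ge0$ that dissipates $\int|q_x|^2$ at the price of $\int|q|^4$. Then we add a small multiple of $V$ to the energy.

By Theorem A we may assume $1\le\Theta\le5/4$. In particular, $\kappa^2\le2\alpha/\gamma^2$.

In this section, $C_*$ and $c_*$ depend only on $\alpha,\gamma$. The constant $C_\varepsilon$ depends only on $\alpha,\gamma$ and a parameter $\varepsilon\in(0,1)$. Other constants may depend on $\sigma$ and $v$, but never on $q$. We use only frequencies $N\ge N_0\ge2+\|\sigma'\|_\infty+\|v\|_\infty$.

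### Step 1: packets localised at their own wavelength

Let $\delta$ be small, depending only on $\alpha,\gamma$. Decompose $\Psi$ into finitely many pieces $\psi$ as in Section 4. Fix one piece, a frequency $N$ and a point $x$. Put

$$z=\psi(D/N)q,\qquad\varrho(y)=\big(1+\delta^2N^2(y-x)^2\big)^{1/2},\qquad |u|_x^2=N^{-1}\!\int\varrho^{-20}|u|^2dy,$$

and

$$A=|z|_x^2,\qquad E=N^{-1}\!\int\varrho^{-4}|q|^2dy,\qquad H=N^{-3}\!\int\varrho^{-4}|q_y|^2dy.$$

By Peetre's inequality, a fixed $C_c^\infty$ function of $(D/N-\xi_0)/\delta$ is bounded for $|\cdot|_x$, uniformly in $\delta,N,x$. Similarly, $A\le C_*E$.

The quantities $A,E,H$ do not change when $q$ is multiplied by the spatially constant phase $e^{-i\vartheta(t,x)}$. By (2.1), this replaces $I$ in (E) by integration from the point $x$. The weights give the elementary bounds

$$\Big|\int_x^y|q|^2\Big|\le NE\varrho^4,\qquad\Big|\int_x^y|q||q_y|\Big|\le N^2(EH)^{1/2}\varrho^4,\qquad|q(y)|^2\le C_*N^2\big(E+(EH)^{1/2}\big)\varrho^4.$$

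Thus $z$ satisfies (4.2) with $x_0=x$, $\lambda=0$, $S=0$ and

$$\begin{aligned}N^{-2}|F|_x&\le C_0\delta A^{1/2}+C_*\big(E^{3/2}+E^{5/2}+EH^{1/2}\big)+\mathcal R,\\ N^{-1}|G|_x&\le C_0\delta A^{1/2}+C_*E^{3/2}+\mathcal R.\end{aligned}$$

Here $C_0$ depends on $\alpha,\gamma$ but not on $\delta$. The term $\mathcal R$ collects the remaining linear errors and satisfies

$$\int\mathcal R^2dx\le CN^{-6}\|q\|_{H^1}^2.\tag{8.1}$$

To check (8.1), note that $\int|u|_x^2dx=C_*N^{-2}\|u\|^2$. By the proof of Lemma 4.2, the normalised commutator terms, low-frequency terms and $\tilde v$ term have $L^2$ norm $O(N^{-2}\|q\|_{H^1})$. Freezing a Lipschitz coefficient at $x$ contributes at most $CN^{-4}\|z\|^2$ to (8.1).

### Step 2: the pointwise inequality

By (2.4), the drift of $E$ is at most $C_*N^2(E+H)$. Its quadratic variation density is at most $C_*N^2E(E+H)$. Put

$$Y=A+(\varepsilon E)^3+N^{-6}.$$

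Repeat the computation of (5.2) with $p=3/2$, for which $\Gamma\le-\alpha/8$. Once $\delta$ is fixed small, the drift of $Y^{3/4}$ is at most

$$N^2\Big[-c_*Y^{3/4}+C_*Y^{-1/4}\big(\varepsilon^3E^2H+A^{1/2}EH^{1/2}+E^3+E^5+N^{-6}+\mathcal R^2\big)\Big].$$

Let $\Phi(E)=\min(E,E^{9/4})$. On $\{Y<1\}$ we have $\varepsilon E<1$ and $Y^{3/4}\ge A$. On this set, moreover,

$$\begin{aligned}Y^{-1/4}\varepsilon^3E^2H&\le\varepsilon(\varepsilon E)^{1/4}H,\\ Y^{-1/4}A^{1/2}EH^{1/2}&\le C_*E^{5/4}H^{1/2}\le\varepsilon(\varepsilon E)^{1/4}H+C_\varepsilon\Phi(E),\\ Y^{-1/4}(E^3+E^5)&\le C_\varepsilon\Phi(E).\end{aligned}$$

On $\{Y\ge1\}$ we have $E\ge c_*$, so $A\le C_*\Phi(E)$.

In Tanaka's formula for $\min(Y^{3/4},1)$, the local time has a negative sign. Hence the finite-variation part of this process is bounded above by

$$N^2\Big[-c_*A+C_*\varepsilon(\varepsilon E)^{1/4}\mathbf 1_{\varepsilon E<1}H+C_\varepsilon\Phi(E)+C_*\big(N^{-9/2}+N^{3/2}\mathcal R^2\big)\Big]dt.\tag{8.2}$$

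### Step 3: summation

Let $J=\{\theta>1/2\}$, a bounded open set, and define

$$V=\sum_{N\ge N_0}\sum_\psi N^2\int_J\min(Y^{3/4},1)\,dx.$$

The functional $V$ is bounded on bounded subsets of $H^1$. This follows from $\int A\,dx\le C_*N^{-4}\|q\|_{H^1}^2$, from $E\le C_*N^{-2}\|q\|_\infty^2$, and from Hölder's inequality on $J$.

We now sum the four terms of (8.2).

*First term.* Take $\chi\in C_c^\infty(J)$ with $0\le\chi\le1$ and $\chi=1$ near $\{\theta\ge3/4\}$. For large $N_0$ we have $\sum_\psi N^4\int_JA\ge c_*N^2\|\chi\Delta_Nq\|^2$. Also $\|[\Delta_N,\chi]q\|\le CN^{-2}\|q\|_{H^1}$. Hence

$$\sum_{N,\psi}N^4\int_JA\,dx\ge c_*\int_{\theta\ge3/4}|q_x|^2-CN_0^{-2}\|q\|_{H^1}^2-CN_0^2\|q\|^2.$$

*Second term.* We claim that

$$\sum_NN^4\int(\varepsilon E)^{1/4}\mathbf 1_{\varepsilon E<1}H\,dx\le C_*\|q_x\|^2.$$

Write $E=E_N(x)$, insert the definition of $H$, and substitute $x=y+w/(\delta N)$. With $\langle w\rangle=(1+w^2)^{1/2}$, the numbers $E_N(x)$ and $E_N(y)$ differ by a factor of at most $4\langle w\rangle^4$. Moreover, $E_{2N}(y)\le\frac12E_N(y)$. So for fixed $y$ and $w$, a geometric sum gives

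$$\sum_N(\varepsilon E_N(x))^{1/4}\mathbf 1_{\varepsilon E_N(x)<1}\le C_*\langle w\rangle^2.$$

This is integrable against $\langle w\rangle^{-4}dw$, which proves the claim.

*Third term.* Let $\mathsf M$ be the Hardy–Littlewood maximal function of $\mathbf 1_{\theta>1/4}|q|^2$. The set $\{\theta\le1/4\}$ is at positive distance from $J$. So on $J$ we have $E\le C_*N^{-2}\mathsf M+CN^{-5}\|q\|^2$. Since $\sum_NN^4\Phi(N^{-2}\mathsf M)\le C_*\mathsf M^2$, the maximal theorem gives

$$\sum_NN^4\int_J\Phi(E)\,dx\le C_*\int_{\theta>1/4}|q|^4+C\|q\|^2.$$

*Fourth term.* By (8.1), its total contribution is at most $CN_0^{-1/2}(1+\|q\|_{H^1}^2)$.

Fix $\varepsilon$ small in terms of $\alpha,\gamma$, and then take $N_0$ large. We obtain constants $c_1,C_1>0$, depending only on $\alpha,\gamma$, such that $V$ has drift at most

$$-c_1\int_{\theta\ge3/4}|q_x|^2+\frac{c_1}4\|q_x\|^2+C_1\int_{\theta>1/4}|q|^4+C(1+\|q\|^2).\tag{8.3}$$

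We use (8.3) only in expectation, up to stopping times at which $t+\|q\|_{X_t}^2$ is bounded. In that form it follows by taking expectations in (8.2) before integrating in $x$ and summing.

### Step 4: conclusion

By (2.5), the drift of $\|q\|^2$ is at most

$$2\alpha(\Theta-1)\|q_x\|^2-\frac\alpha2\int_{\theta<3/4}|q_x|^2-\frac\alpha4\int_{\theta>1/4}|q|^4+C\|q\|\|q\|_{H^1}.$$

Set

$$\eta=\min\Big(\frac\alpha{4C_1},\frac\alpha{2c_1}\Big),\qquad\Theta_*=1+\frac{\eta c_1}{8\alpha}<\frac54.$$

For $\Theta<\Theta_*$, the drift of $\|q\|^2+\eta V$ is at most

$$-\frac{\eta c_1}4\|q_x\|^2+C(1+\|q\|^2).$$

For a.e. $t_0>0$, we have $q(t_0)\in H^1$ almost surely on $\{t_0<\tau^*\}$. Fix such a $t_0$, and work on the event $\{t_0<\tau^*,\ \|q(t_0)\|_{H^1}\le k\}$.

Let $\tau_R$ be the first time after $t_0$ at which $\|q\|^2+\int_{t_0}^t\|q\|_{H^1}^2$ reaches $R$. Since $V\ge0$, Gronwall's lemma bounds the expectation of this quantity at $T\wedge\tau_R$, uniformly in $R$. So $\tau_R\le T$ has probability $O(1/R)$. By maximality, $\tau^*=\infty$ on this event.

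Let $k\to\infty$ and then $t_0\to0$. Since $\tau^*>0$ a.s., the solution is global. ∎

## References

1. Z. Brzeźniak, M. Veraar, *Is the stochastic parabolicity condition dependent on p and q?*, Electron. J. Probab. 17 (2012); arXiv:1104.2768.
2. N.-H. Chang, J. Shatah, K. Uhlenbeck, *Schrödinger maps*, Comm. Pure Appl. Math. 53 (2000).
3. N. Glatt-Holtz, M. Ziane, *Strong pathwise solutions of the stochastic Navier–Stokes system*, Adv. Differential Equations 14 (2009).
4. M. V. Gnann, J. Hoogendijk, M. C. Veraar, *Higher order moments for SPDE with monotone nonlinearities*, arXiv:2203.15307.
5. B. Goldys, C. Jiao, K. N. Le, *Existence, uniqueness and regularity of solutions to the stochastic Landau–Lifschitz–Slonczewski equation*, arXiv:2208.10065.
6. B. Goldys, C. Jiao, C. Melcher, *Stochastic Landau–Lifshitz–Gilbert equations for frustrated magnets under fluctuating currents*, Nonlinearity 38 (2025), 085017.
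7. H. Hasimoto, *A soliton on a vortex filament*, J. Fluid Mech. 51 (1972).
8. R. Khasminskii, *Stochastic Stability of Differential Equations*, 2nd ed., Springer, 2012.
9. N. V. Krylov, B. L. Rozovskii, *Stochastic evolution equations*, J. Soviet Math. 16 (1981).
10. C. Melcher, M. Ptashnyk, *Landau–Lifshitz–Slonczewski equations: global weak and classical solutions*, SIAM J. Math. Anal. 45 (2013).
11. M. Neklyudov, *Hashimoto transform for stochastic Landau–Lifshitz–Gilbert equation*, arXiv:1401.2520.
12. T. Tao, *Global regularity of wave maps I. Small critical Sobolev norm in high dimension*, Int. Math. Res. Not. (2001).
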